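\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\htop{h_{\rm top}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Line elements and polymers in smooth chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two stretching problems are analyzed for smooth incompressible flows that are either 2-d and periodic in time or 3-d and steady. No hyperbolicity, ergodicity or randomness is assumed. For line elements we express the growth rate of every positive moment through the entropies and Lyapunov exponents of invariant measures. For passive polymers we prove that the length distribution is normalizable exactly when the relaxation rate exceeds the Lyapunov exponent, and we determine the exponent of its power law tail. In 3-d the formulas need a condition on stagnation points for moments and tail exponents larger than one. It holds for the ABC flows and for the flow of Eckhardt, Hasco\"et and Braun.
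\end{abstract}

\section*{Introduction}
A small particle carried by a fluid moves according to
\begin{equation}
\dot x=u(x,t),
\end{equation}
and any internal structure it has is deformed by the velocity gradients along its path. Simple velocity fields suffice to make the paths chaotic, and the chaotic regions usually coexist with islands, invariant surfaces and stagnation points. Throughout, $u$ is $C^\infty$, divergence free and periodic in space. It is either 2-d and periodic in time, or 3-d and steady. The particles do not act back on the flow.

\citet{EHB} studied scalar fields and polymers in such flows, and we take up the second of these problems. For polymers with relaxation rate $\kappa=1/(2\lambda)$ they found numerically a power law length distribution, which ceases to be normalizable when $\kappa$ drops to the Lyapunov exponent $\mu$. This agrees with the theory of \citet{BFL} and \citet{Chertkov}. There the tail exponent is the positive root of $L(q)=q\kappa$, where $L(q)$ is the growth rate of the $q$-th moment of a line element \citep{BCM,PPV}.

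That theory presupposes a large deviation law for the finite time Lyapunov exponents. Exact or rigorous results are available for random models without memory \citep{Kesten,CMV,FT,BT}, and the large deviation law is known for uniformly hyperbolic systems \citep{Young}. For general smooth maps, the known result concerns the first moment. In 2-d it grows with the topological entropy (\citealp{Kozlovski}; see also \citealp{KY}), and \citet{Zang} has extended this to finite smoothness when the entropy is large. The first moment bounds the polymer lengths only for $\kappa>\htop$, whereas the transition is expected at $\mu\le\htop$. The behaviour of almost all orbits with positive exponent is described by \citet{Burguet24}, but without a rate for the exceptional ones, which make up the tail. To our knowledge the power law has not been proved for chaotic flows with a mixed phase space.

Here we prove it, and show that the fraction of polymers longer than $s$ is $s^{-\alpha+o(1)}$ with
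\begin{equation}\label{alpha}
\alpha=\inf_{\nu:\ \chi(\nu)>\kappa}\ \frac{\gamma(\nu)}{\chi(\nu)-\kappa}\,.
\end{equation}
The infimum runs over ergodic invariant measures $\nu$, with stretching rate $\chi(\nu)$ and escape rate $\gamma(\nu)$. In 3-d a condition on stagnation points is needed when $\alpha>1$.

The first section deals with line elements and determines $L(q)$. The main difficulty lies in the range $0<q<1$, which governs the approach to the transition. The second section derives (\ref{alpha}) and applies it to the flow of \citet{EHB}.

\section*{Line stretching in chaotic advection}
The flow domain is a torus of dimension $d=2$ or $3$ with normalized volume $m$. Let $f$ be the time-one map, where in 2-d the unit of time is the period. Fix $\Lambda_0\ge1$ with $\log\|Df^{\pm1}\|\le\Lambda_0$. The exponent $\chi(x)=\lim n^{-1}\log\|Df^n(x)\|$ exists almost everywhere but can differ between regions. By the Lyapunov exponent $\mu$ of the flow we mean its essential supremum.

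For an ergodic invariant probability measure $\nu$ of $f$, let $h(\nu)$ be the entropy, $\chi(\nu)$ the largest Lyapunov exponent and $\Sigma(\nu)$ the sum of the positive ones. Exponents are always counted with multiplicity. We put
\begin{equation}\label{L}
\gamma(\nu)=\Sigma(\nu)-h(\nu),\qquad
L(q)=\sup_\nu\,[\,q\chi(\nu)-\gamma(\nu)\,].
\end{equation}
The first expression is the one that gives the escape rate from a chaotic saddle \citep{KG}. Ruelle's inequality states that $\gamma\ge0$, and by Pesin's formula $\gamma=0$ for almost all ergodic components of $m$ \citep{BP}. Thus $L$ is finite and convex, and $L(q)\ge q\mu\ge0$ for $q\ge0$.

In 2-d the exponents of $\nu$ are $\pm\chi$. In 3-d they are $\chi,0,-\chi$, since $Df^nu=u\circ f^n$, unless $\nu$ sits on a stagnation point. In that case they are the real parts of the eigenvalues of $\nabla u$, and we call the point \emph{doubly unstable} if two of them are positive. For all other measures $\gamma=\chi-h$, so that $L(1)=\htop$ by the variational principle. Let $\chi_0$ be the supremum of $\chi$ over the doubly unstable points, with $\chi_0=0$ if there are none. We will refer to the following condition.
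\begin{quote}
(S) For every doubly unstable point there is a stagnation point with exactly one positive exponent and at least the same $\chi$.
\end{quote}
It is empty in 2-d. It also holds if $u(x+b)=-u(x)$ for some vector $b$, because the shift turns exponents $(\chi_1,\chi_2,-\chi_1-\chi_2)$ into $(\chi_1+\chi_2,-\chi_2,-\chi_1)$.

\begin{theorem}\label{T1}
(i) For every $q>0$, all limit points of $n^{-1}\log\int\|Df^n\|^q\,dm$ lie between $L(q)$ and $\max\{L(q),(q-1)\chi_0\}$. Hence
\[
\lim_{n\to\infty}\frac1n\log\int\|Df^n\|^q\,dm=L(q)
\]
for $0<q\le1$, and for all $q>0$ if (S) holds.

(ii) For every $a>\mu$ the volume of $\{\|Df^n\|\ge e^{an}\}$ decays exponentially in $n$. Moreover $L(q)/q\to\mu$ as $q\downarrow0$.

(iii) If $\mu>0$, there is an invariant set of positive volume on which $\mu$ is the only positive exponent.
\end{theorem}

\paragraph{Orbits near an invariant measure.}
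The lower bound is an argument of a standard kind \citep[cf.][]{Przytycki,Young}. We show that for ergodic $\nu$ with $\chi(\nu)>0$, any $\eta>0$ and all large $n$,
\begin{equation}\label{lower}
m\{\|Df^n\|\ge e^{n(\chi(\nu)-\eta)}\}\ge e^{-n(\gamma(\nu)+\eta)}.
\end{equation}
Together with $\|Df^n\|\ge1$, this gives the lower bound in (i).

Let $5\eta$ be smaller than the positive exponents of $\nu$ and the gaps between distinct exponents. The Oseledets--Pesin reduction \citep{BP} provides matrices $Q(x)$ such that $Q(fx)Df(x)Q(x)^{-1}$ is block diagonal, and the block of an exponent $\chi_i$ has singular values between $e^{\chi_i-\eta}$ and $e^{\chi_i+\eta}$. On a set $\Gamma$ with $\nu(\Gamma)>1/2$ they satisfy $\|Q(f^kx)^{\pm1}\|\le{\rm const}\cdot e^{\eta k}$ for all $k\ge0$.

For $x\in\Gamma$ and $0\le k\le n$ we use coordinates $y=Q(f^kx)(x'-f^kx)$ near $f^kx$. Split $y$ into the part $y^+$ with positive exponents and the rest $y^-$, and consider the boxes
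\[
|y^+|,\ |y^-|\le e^{2\eta k-6\eta n}.
\]
In these coordinates the second derivatives of $f$ are $O(e^{3\eta n})$. Inside the boxes its derivative therefore differs from the block diagonal one by $O(e^{-\eta n})$. In each step the boxes grow by $e^{2\eta}$, while the linear part expands $y^+$ by at least $e^{4\eta}$ and $y^-$ by at most $e^\eta$. For large $n$, the image of a graph $y^-(y^+)$ of slope at most one across box $k$ thus contains such a graph across box $k+1$. The induced map on $y^+$ has Jacobian at most $e^{\Sigma(\nu)+O(\eta)}$.

We apply this to the graphs $y^-={\rm const}$ in the first box and integrate over $y^-$. It follows that the points which stay in all the boxes fill a volume of at least $e^{-n(\Sigma(\nu)+O(\eta))}$. Along their orbits the cone of slope one around the leading block is invariant, and the leading component grows by at least $e^{\chi(\nu)-2\eta}$ per step. Hence $\|Df^n\|\ge e^{n(\chi(\nu)-O(\eta))}$ at these points.

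By the entropy formula of \citet{Katok} there is a $\delta>0$ such that, for all large $n$, $\Gamma$ contains $e^{n(h(\nu)-\eta)}$ points any two of which are $\delta$ apart at some time $k\le n$. The boxes have Euclidean size $O(e^{-3\eta n})$, so the corresponding sets are disjoint. Adding their volumes and renaming $\eta$ gives (\ref{lower}).

\paragraph{Subdivision of material lines.}
For the upper bound we follow a material line. Fix an integer $r\ge2$. A smooth curve $\sigma$ with nonvanishing tangent $w=\sigma'$ will be called \emph{regular} on a parameter interval $J$ if
\[
|J|^j\sup_J|w^{(j)}|\le\inf_J|w|,\qquad j=1,\dots,r.
\]
This property passes to subintervals and is unchanged by affine changes of the parameter. It implies $\sup|w|\le2\inf|w|$, so that
\begin{equation}\label{dist}
\tfrac12\,{\rm length}(\sigma|_J)\le|J|\,|w(\theta)|\le2\,{\rm length}(\sigma|_J),\qquad\theta\in J.
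\end{equation}
Also, $w$ differs from its value at the midpoint of $J$ by at most $\frac12\inf|w|$. Its component in the direction of that value is then at least $|w|/4$. Every chord is therefore at least a quarter as long as its arc.

The following lemma is a version of the reparametrization lemma of \citet{Burguet12,Burguet24}, which goes back to \citet{Yomdin}. We include the proof because we need a partition rather than a covering.

\begin{lemma}
Let $g$ be a smooth diffeomorphism of the torus with $\|Dg^{\pm1}\|\le\Lambda$, where $\Lambda\ge2$. For all small enough $\eps$, depending on $g$ and $r$, the following holds. If $\sigma$ is regular on $J$ and has length at most $\eps$, then $J$ splits into at most
\[
K=C_r\Lambda^{2/r}\log\Lambda
\]
intervals, none longer than $|J|/2$, on which $g\circ\sigma$ is regular. The constant $C_r$ depends on $r$ only.
\end{lemma}

\begin{proof}
Take $J=[0,1]$, $\beta=\inf|w|\le\eps$ and $V=(g\circ\sigma)'/\beta$. Then $1/\Lambda\le|V|\le2\Lambda$. The derivative $V^{(r)}$ consists of $Dg\,w^{(r)}/\beta$ and of terms with higher derivatives of $g$, which are $O(\beta)$. So $|V^{(r)}|\le2\Lambda$ for small $\eps$.

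Split $J$ into $\lceil(8\Lambda^2)^{1/r}\rceil\ge2$ equal intervals $J'$. On each, let $P$ be the Taylor polynomial of $V$ of degree $r-1$ at an end point. Then
\[
|J'|^j\,|(V-P)^{(j)}|\le2\Lambda|J'|^r\le\frac1{4\Lambda}\le\frac14\inf|V|,\qquad0\le j\le r.
\]
In particular $\frac34|V|\le|P|\le\frac54|V|$.

Unless $|P|$ is constant, split $J'$ at the points where $|P|$ is an integer power of $2$. There are $O(\log\Lambda)$ such levels, and each is taken at most $2r-2$ times because $|P|^2$ is a polynomial. On each resulting interval $J''$ we have $\sup|P|\le2\inf|P|\le\frac52\inf|V|$. All norms on polynomials of degree less than $r$ are equivalent, so $|J''|^j\sup|P^{(j)}|$ is at most a constant times $\sup|P|$. Hence $|J''|^j\sup|V^{(j)}|\le C'_r\inf|V|$ on $J''$. A last splitting into $\lceil C'_r\rceil$ equal parts makes $g\circ\sigma$ regular.
\end{proof}

\paragraph{The cost of fast stretching.}
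Line elements $z=(x,v)$ with $|v|=1$ evolve under the map $F(z)=(f(x),Df\,v/|Df\,v|)$. Their logarithmic stretching in one step is $\varphi(z)=\log|Df(x)v|$. For any $F$-invariant probability measure, almost every orbit equidistributes with respect to an ergodic measure. Let $\nu_z$ be the projection of that measure to the torus, $h_z=h(\nu_z)$, and $\chi_z$ the time average of $\varphi$. These functions are $F$-invariant. By Oseledets' theorem $\chi_z$ is one of the exponents of $\nu_z$.

\begin{proposition}
Let $a>0$ and $0\le I<\infty$. Suppose that along a sequence $n\to\infty$
\[
m\{\|Df^n\|\ge e^{an-o(n)}\}\ge e^{-In-o(n)}.
\]
Then there is an $F$-invariant probability measure $\hat\nu$ such that for all $q>0$
\begin{equation}\label{key}
qa-I\le\int_{\chi_z>0}[\,h_z+(q-1)\chi_z\,]_+\,d\hat\nu(z),
\end{equation}
where $[y]_+=\max(y,0)$.
\end{proposition}

The restriction to $\chi_z>0$ is the essential point. Without uniform hyperbolicity a line element can contract for long periods, and for $q<1$ these would enter with a large positive weight. Such periods are the neutral blocks of \citet{BCS}, and the cut times below correspond to the geometric times of \citet{Burguet24}. Our addition is to record the subdivisions as a stationary process and to estimate each of its ergodic components separately. This retains the rate $I$.

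\begin{proof}
\emph{The measure.} For some coordinate vector $v$, the bound $|Df^nv|\ge e^{an-o(n)}$ holds on a volume of at least $e^{-In-o(n)}$. By Fubini's theorem there is then a segment $\sigma(\theta)=x_n+\theta v$, $0\le\theta\le1$, on which it holds for a set $E_n$ of parameters with $|E_n|\ge e^{-In-o(n)}$. Let $m_n$ be the normalized length on $E_n$, and $z(\theta)=(\sigma(\theta),v)$. Along a subsequence the measures
\[
\frac1n\sum_{k=0}^{n-1}(F^k\circ z)_*m_n
\]
converge to an invariant measure $\hat\nu$, and $\int\chi_z\,d\hat\nu=\int\varphi\,d\hat\nu\ge a$. This measure is now fixed and does not depend on the choices that follow. It suffices to treat $q\le1$. Indeed, for $q>1$ we add $(q-1)a\le(q-1)\int_{\chi_z>0}\chi_z\,d\hat\nu$ to the case $q=1$.

\emph{Partitions.} Choose $r\ge2$ and $p\ge1$, and apply the lemma to $g=f^p$ with $\Lambda=e^{p\Lambda_0}$. Take $\eps$ so small that distances up to $10\Lambda\eps$ on the torus are Euclidean. We construct successively finer partitions $\mathcal J_k$ of $[0,1]$ into intervals on which $g^k\circ\sigma$ is regular and of length at most $\eps$.

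The partition $\mathcal J_0$ consists of $\lceil1/\eps\rceil$ equal intervals. Each interval of $\mathcal J_{k-1}$ is split by the lemma into pieces, numbered $i\le K$. If $g^k\circ\sigma$ is longer than $\eps$ on a piece, we cut that piece further into arcs with lengths between $\eps/2$ and $\eps$. In this case $k$ is called a \emph{cut time} for the parameters in the piece. The resulting intervals form $\mathcal J_k$.

Let $J_k(\theta)$ be the interval of $\mathcal J_k$ that contains $\theta$, and put
\[
S_k=\log|(g^k\circ\sigma)'(\theta)|,\qquad S_k^*=\max_{0\le j\le k}S_j,\qquad
\Delta_k=S_k^*-S_{k-1}^*\in[0,\log\Lambda].
\]
By (\ref{dist}) we have $|J_j|\le2\eps e^{-S_j}$ for all $j$. Since the intervals are nested,
\begin{equation}\label{size}
|J_k|\le2\eps\,e^{-S_k^*}.
\end{equation}
At a cut time, (\ref{dist}) also gives $|J_k|\ge\frac14\eps e^{-S_k}$. With $|J_k|\le2^{j-k}|J_j|$ this yields $S_k-S_j\ge(k-j)\log2-\log8$ for all $j\le k$. In particular $S_k^*\le S_k+\log8$ at cut times. For two cut times $j<k$ we therefore have
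\begin{equation}\label{cuts}
(k-j)\log2-\log8\le S_k-S_j\le\Delta_{j+1}+\dots+\Delta_k+\log8.
\end{equation}

\emph{Labels.} Let $Y$ be a maximal $\eps/20$-separated subset of the torus. If $J_k(\theta)$ is the uncut piece number $i$, it gets the label $b_k=(i,\emptyset)$. If it is an arc cut from piece $i$, it gets the label $b_k=(i,y)$, where $y\in Y$ lies within $\eps/20$ of the initial point of the arc. By the chord estimate, initial points of arcs from the same piece are at least $\eps/8$ apart, so their labels differ. Hence $J_0$ and $b_1,\dots,b_k$ determine $J_k$. At a cut time we also have
\begin{equation}\label{near}
{\rm dist}\big(g^k(\sigma(\theta)),y\big)\le2\eps.
\end{equation}

\emph{A stationary process.} Each $\theta$ defines a sequence $(z_k,b_k,\Delta_k)_{k\ge1}$ with $z_k=F^{pk}(z(\theta))$. Note that $S_k-S_j=\sum_{i=j}^{k-1}\psi(z_i)$ with $\psi(x,v)=\log|Dg(x)v|$. Thus the relation $z_{k+1}=F^p(z_k)$ and the inequalities (\ref{cuts}) and (\ref{near}) are closed conditions on such sequences, and the shift preserves them. Let $\Omega$ be the compact space of all sequences that satisfy them.

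Put $N=\lfloor n/p\rfloor$. We transport $m_n$ to $\Omega$ and average over the first $N$ shifts. Along a further subsequence this converges to a shift invariant measure $\Pi$. Since $\Delta_1+\dots+\Delta_N=S_N^*\ge an-o(n)$ on $E_n$,
\[
\int\Delta_1\,d\Pi=\lim\frac1N\int S_N^*\,dm_n\ge pa.
\]
By (\ref{size}), $m_n(J_N)\le e^{-S_N^*+In+o(n)}$. The Shannon entropy of $\mathcal J_N$ under $m_n$ is therefore at least $\int S_N^*\,dm_n-In-o(n)$. The same bound holds for the entropy of $(b_1,\dots,b_N)$, because the size of $\mathcal J_0$ does not depend on $n$.

Now we argue as in \citet{Misiurewicz}. By subadditivity and concavity, the entropy per symbol of $l$ consecutive labels under the averaged measure is at least the entropy per symbol of $(b_1,\dots,b_N)$ under $m_n$, up to $O(l/N)$. The sets defined by $l$ labels are open and closed, so we may let $n\to\infty$ and then $l\to\infty$. The entropy rate $H(\Pi)$ of the labels thus satisfies $H(\Pi)\ge\int\Delta_1\,d\Pi-pI$. Combining the two bounds, we find
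\begin{equation}\label{process}
p(qa-I)\le H(\Pi)-(1-q)\int\Delta_1\,d\Pi.
\end{equation}

\emph{Ergodic components.} The right hand side of (\ref{process}) is the average of the same expression over the ergodic components $\Pi'$ of $\Pi$. Let $\hat\nu'$ be the distribution of $z_1$ under $\Pi'$, and $\nu'$ its projection to the torus. These are ergodic for $F^p$ and $g$, respectively. For $\hat\nu'$-almost every $z$ we have $\nu_z=p^{-1}\sum_{i<p}f^i_*\nu'$. Hence $\int\psi\,d\hat\nu'=p\chi_z$, and $\nu'$ has entropy $ph_z$ under $g$.

If cuts have probability zero under $\Pi'$, only $K$ labels occur. Since $\Delta_1\ge0$, such a component contributes at most $\log K$.

Otherwise almost every sequence has infinitely many cut times. Dividing (\ref{cuts}) by $k-j$ and using the ergodic theorem gives
\[
\log2\le p\chi_z\le\int\Delta_1\,d\Pi'.
\]
In particular $\chi_z>0$. To bound the entropy rate, partition the torus into cells of diameter at most $\eps$. By (\ref{near}), the cell visited at time $k$ leaves at most $C_0K$ possibilities for $b_k$, where $C_0$ is an absolute constant. The sequence of cells has entropy rate at most $ph_z$, so $H(\Pi')\le ph_z+\log(C_0K)$. Such a component contributes at most $p[h_z+(q-1)\chi_z]+\log(C_0K)$.

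Finally, the distribution of $z_1$ under $\Pi$, averaged over $F^0,\dots,F^{p-1}$, is $\hat\nu$. It therefore gives the same integrals as $\hat\nu$ to $F$-invariant functions. So (\ref{process}) implies (\ref{key}) up to an error $p^{-1}\log(C_0K)$. As $p\to\infty$ the error tends to $2\Lambda_0/r$, and $r$ is arbitrary.
\end{proof}

\paragraph{Growth of the moments.}
To finish the proof of (i), let $\mathcal L>0$ be a limit point of $n^{-1}\log\int\|Df^n\|^q\,dm$. The torus is covered by $O(n)$ sets $\{e^j\le\|Df^n\|<e^{j+1}\}$. For each $n$ pick the one that contributes most to the integral. Along a subsequence it satisfies the hypothesis of the proposition with $qa-I=\mathcal L$.

Where $\chi_z>0$ there are two cases. Either $\chi_z$ is the only positive exponent of $\nu_z$, and the integrand in (\ref{key}) is at most $L(q)$. Or $\nu_z$ sits on a doubly unstable point, and the integrand is at most $[(q-1)\chi_0]_+$. Since $L\ge0$, this proves the upper bound. Under (S) the stagnation points with one positive exponent give $L(q)\ge(q-1)\chi_0$ for $q\ge1$, so the two bounds agree.

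\paragraph{Moments of small order.}
Suppose now that the hypothesis of the proposition holds with $I=0$. In both of the cases just described $h_z\le\chi_z$. Dividing (\ref{key}) by $q$ and letting $q\downarrow0$, we obtain by dominated convergence
\[
a\le\int_{h_z=\chi_z>0}\chi_z\,d\hat\nu.
\]
So there is an ergodic $\nu$ with $h(\nu)=\chi(\nu)=\Sigma(\nu)\ge a$.

A classical argument shows that such a measure describes a positive volume of fluid. By Theorem A of \citet{LY}, the equality $h=\Sigma$ implies that $\nu$ has absolutely continuous conditional measures on unstable curves. Its typical points therefore fill a set of positive length on such a curve. In 3-d we move this set with the flow for a short time, and obtain positive area on a surface transversal to the stable direction. The stable curves form an absolutely continuous family \citep{PS,BP}, so the ones through these points fill a positive volume.

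All points on these stable curves have the same time averages. They are given by $\bar\nu=\nu$ in 2-d, and in 3-d by the average $\bar\nu$ of $\nu$ over the flow. The set $X$ of all points with these time averages is invariant, and so is the restriction of $m$ to it. By the ergodic theorem this restriction is a multiple of $\bar\nu$. Hence almost all points of $X$ have the exponents of $\nu$, and
\[
a\le\chi(\nu)\le\mu.
\]

If $\mu>0$, the sets $\{\|Df^n\|\ge e^{(\mu-1/j)n}\}$ have volume bounded below for each fixed $j$ and large $n$. A diagonal sequence then satisfies the hypothesis with $a=\mu$ and $I=0$, which proves (iii).

For $a>\mu$ the hypothesis with $I=0$ cannot hold. Thus $m\{\|Df^n\|\ge e^{an}\}\le e^{-\delta n}$ for some $\delta>0$ and all large $n$, and
\[
\int\|Df^n\|^q\,dm\le e^{qan}+e^{(q\Lambda_0-\delta)n}.
\]
By (i), $q\mu\le L(q)\le qa$ for $q\le\delta/\Lambda_0$. This proves (ii) and completes the proof of Theorem~\ref{T1}.

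\section*{Polymer lengths in chaotic flows}
We turn to the polymers and use the same linear dumbbell model as \citet{EHB}. Along a particle path the end-to-end vector obeys
\begin{equation}
\dot R=(\nabla u-\kappa)R+\xi,\qquad\kappa=\frac1{2\lambda}>0.
\end{equation}
Here $\xi$ is Gaussian white noise with $\langle\xi_i(t)\xi_j(t')\rangle=2\kappa\delta_{ij}\delta(t-t')$. The polymers are spread uniformly over the fluid and were released in the distant past.

For a polymer found at $x$ at time zero, $R$ is a centred Gaussian vector. Its covariance is the configuration tensor
\[
c(x)=2\kappa\int_0^\infty e^{-2\kappa t}\,W_t(x)W_t(x)^T\,dt,
\]
where $W_t(x)$ is the derivative of the flow from time $-t$ to $0$ along the path that ends at $x$. We measure the length by $\ell=(\tr c)^{1/2}$. Since $\nabla u$ is bounded,
\begin{equation}\label{sum}
\ell(x)^2\asymp\sum_{n\ge0}e^{-2\kappa n}\|Df^n(f^{-n}x)\|^2,
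\end{equation}
where $\asymp$ means equality up to factors bounded above and below.

The meaning of (\ref{alpha}) is now easy to see. A fraction $e^{-\gamma n}$ of the polymers has followed orbits typical of $\nu$ for the last $n$ time units. These polymers have reached a length $e^{(\chi-\kappa)n}$, and eliminating $n$ gives a power law. The following theorem says that under (S) no other history does better. We set $\alpha=\infty$ if no measure has $\chi(\nu)>\kappa$. We also put $\alpha_0=\chi_0/(\chi_0-\kappa)$ if $\chi_0>\kappa$ and $\alpha_0=\infty$ otherwise, so that always $\alpha_0>1$.

\begin{theorem}\label{T2}
(i) If $2\mu\lambda\ge1$, then $\tr c=\infty$ on a set of positive volume.

(ii) If $2\mu\lambda<1$, then $\tr c$ is finite almost everywhere and $\alpha>0$. As $s\to\infty$, all limit points of $-\log m\{\ell>s\}/\log s$ lie between $\min(\alpha,\alpha_0)$ and $\alpha$. In particular
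\begin{equation}\label{tail}
\lim_{s\to\infty}\frac{\log m\{\ell>s\}}{\log s}=-\alpha
\end{equation}
for all 2-d flows, for all 3-d flows with (S), and for all 3-d flows if $\kappa\le\htop$. The same statements hold for the probability that $|R|>s$.
\end{theorem}

\begin{proof}
(i) Here $\mu\ge\kappa>0$. On the set provided by Theorem~\ref{T1}(iii), let $\phi(x)$ be the logarithm of the stretching by $Df(x)$ along the unstable direction. Its time average is $\mu$. The sum in (\ref{sum}) is at least
\[
Z(x)=\sum_{n\ge0}\exp\Big(2\sum_{k=1}^n\big(\phi(f^{-k}x)-\kappa\big)\Big)\ge1,
\]
and $Z\circ f=1+e^{2(\phi-\kappa)}Z$. The set where $Z$ is finite is thus invariant, and on it
\[
\log Z\circ f-\log Z=2(\phi-\kappa)+\log\big(1+e^{-2(\phi-\kappa)}/Z\big).
\]
The right hand side is bounded. The time averages of the left hand side tend to zero in measure, so its integral vanishes. If the set had positive volume, the integral of the right hand side would be positive. Hence $Z=\infty$ almost everywhere.

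(ii) We first show that
\begin{equation}\label{root}
L(q)<q\kappa\quad\mbox{for }0<q<\alpha,\qquad L(q)>q\kappa\quad\mbox{for }q>\alpha.
\end{equation}
Since $\gamma\ge0$, the definitions (\ref{alpha}) and (\ref{L}) show that for $q>0$ the inequality $L(q)\le q\kappa$ holds exactly when $q\le\alpha$. By Theorem~\ref{T1}(ii) and $\kappa>\mu$, it is strict for all small $q$. Thus $\alpha>0$, and by convexity it is strict for all $0<q<\alpha$.

Let $0<q<\min(\alpha,\alpha_0)$. Then both $L(q)$ and $(q-1)\chi_0$ are less than $q\kappa$. By Theorem~\ref{T1}(i) and the invariance of $m$, the $q$-th moment of $e^{-\kappa n}\|Df^n\circ f^{-n}\|$ decays exponentially in $n$. By (\ref{sum}), $\ell$ is at most a constant times the sum of these functions. Minkowski's inequality for $q\ge1$, or subadditivity of the $q$-th power for $q<1$, gives $\int\ell^q\,dm<\infty$. Therefore $m\{\ell>s\}=O(s^{-q})$.

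Conversely, let $\chi(\nu)>\kappa$ and let $\eta>0$ be small. By (\ref{lower}) and (\ref{sum}),
\[
m\{\ell\ge{\rm const}\cdot e^{n(\chi(\nu)-\kappa-\eta)}\}\ge e^{-n(\gamma(\nu)+\eta)}
\]
for all large $n$. Choose the smallest $n$ for which this length exceeds $s$, and let $s\to\infty$ and then $\eta\to0$. This bounds the limit points by $\gamma(\nu)/(\chi(\nu)-\kappa)$, and hence by $\alpha$.

Under (S), the stagnation points with one positive exponent give $\alpha\le\alpha_0$. If $\kappa\le\htop=L(1)$, then (\ref{root}) gives $\alpha\le1<\alpha_0$. In both cases the two bounds agree.

Finally, at given $x$ the $q$-th moment of $|R|$ is at most a constant times $\ell^q$. The largest eigenvalue of $c$ is at least $\ell^2/d$, so $|R|\ge\ell/\sqrt d$ with probability at least $0.3$. Both bounds thus carry over to $|R|$.
\end{proof}

By (\ref{root}), a finite $\alpha$ is the unique positive root of $L(q)=q\kappa$, which is the relation predicted for random flows. Since $L(1)=\htop$, the exponent passes through one exactly at $\kappa=\htop$, provided $\htop>\mu$. With or without (S), the mean length $\int\ell\,dm$ is finite for $2\htop\lambda<1$ and infinite for $2\htop\lambda>1$.

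The sign of $\kappa-\mu$ decides normalizability, but $\kappa$ and $\mu$ do not determine the exponent. Consider the steady cellular flow with stream function $U\sin x\sin y$, $U>\kappa$. Its only ergodic measures with a positive exponent sit on the saddles, where $\chi=\gamma=U$. Thus $\mu=0$ for all $U$, while $\alpha=U/(U-\kappa)$ takes every value above one. This matches the known singularities of the polymer stress near hyperbolic stagnation points \citep{Renardy,TS}.

The flow studied by \citet{EHB} is
\begin{equation}\label{flow}
u=\begin{pmatrix}(A\sin\pi y+B\sin\pi z)\sin\pi x\\
A\cos\pi x\cos\pi y+C\cos\pi z\\
B\cos\pi x\cos\pi z+C\sin\pi y\end{pmatrix}.
\end{equation}
It changes sign under the shift $(0,1,1)$, just as the ABC flows \citep{Dombre} do under $(\pi,\pi,\pi)$. Condition (S) is therefore satisfied. For both families the power law (\ref{tail}) holds for all parameter values and all $\lambda$ below the transition, whatever islands may be present.

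Every invariant measure with $\chi>\kappa$ gives an upper bound on $\alpha$. For $A=B=1$, the flow (\ref{flow}) has a stagnation point on the invariant plane $x=0$, with
\[
\sin\pi y=\frac1{\sqrt{1+C^4}},\quad\cos\pi y=C^2\sin\pi y,\quad
\cos\pi z=-C\sin\pi y,\quad\sin\pi z>0.
\]
The eigenvalue of $\nabla u$ normal to the plane is
\[
\chi_s=\pi(\sin\pi y+\sin\pi z)=\pi\,\frac{1+\sqrt{1-C^2+C^4}}{\sqrt{1+C^4}}.
\]
Within the plane the trace is $-\chi_s$ and the determinant is $\pi^2(1+C^4)\sin\pi y\sin\pi z>0$, so both directions are stable. Hence $\alpha\le\chi_s/(\chi_s-\kappa)$ for $\kappa<\chi_s$.

For the value $C=0.3$ used by these authors, $\chi_s\approx6.13$. The volume average of $\tr c$ is then infinite as soon as $\lambda>1/\chi_s\approx0.163$, and $\alpha<1.09$ for $\lambda\ge1$. For comparison, their numerical Lyapunov exponent $0.11$ puts the transition near $\lambda=4.5$. The tail is thus already heavy for relaxation times far below the transition.

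The limit (\ref{tail}) fixes the cumulative distribution up to a factor $s^{o(1)}$, and it refers to polymers spread over the whole fluid. For polymers confined to one chaotic region the upper bound on the tail remains valid, but the lower bound need not, since the dominant measure may lie elsewhere. We have not decided whether (S) can be dropped for $\kappa>\htop$. Time-periodic 3-d flows, where measures of positive entropy can have two expanding directions, are not covered.

\end{document}
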